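\documentclass[12pt,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Nuc}{\mathcal{N}}
\newcommand{\Fun}{\mathcal{S}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}

\newcounter{stmt}
\newtheorem{lemma}[stmt]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[stmt]{Definition}
\newtheorem{theorem}[stmt]{Theorem}
\newtheorem{proposition}[stmt]{Proposition}
\newtheorem{example}[stmt]{Example}
\newtheorem{problem}[stmt]{Problem}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}

\title{Contracting groups without finite L-presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
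\maketitle

\begin{abstract}
Contracting self-similar groups are seldom finitely presented, but in the examples that have been worked out, defining relators can be obtained from finitely many words by iterating substitutions. Bartholdi proved in 2003 that such a finite L-presentation exists whenever the group is also regular branch.
We show that contraction alone does not suffice, by constructing a finitely generated, contracting, self-replicating group that has no finite L-presentation. It can be chosen solvable, or to be a $2$-group, or to be regular weakly branch.
The obstruction is the one used by Bartholdi, Pernak and Rauzy to separate EDT0L presentations from recursive ones: no algorithm recognizes the marked finite quotients of our groups. As a consequence, they have no indexed presentation either.
\end{abstract}

\section{Introduction}

A group generated by a finite automaton is described by a recursion: each generator permutes the first letter of a word, and hands the rest of the word to another generator. One may hope that the relations of the group obey a recursion too.

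This hope is best founded for \emph{contracting} groups, in which the recursion takes every element into a fixed finite set after finitely many steps. They include the Grigorchuk group and the iterated monodromy groups of post-critically finite rational maps \cite{Nek05}. Lysenok \cite{Lys85} found defining relators for the Grigorchuk group that are the iterates of three words under one substitution. The general notion is due to Bartholdi \cite{Bar03}: a \emph{finite L-presentation} of $G$ is an isomorphism
$$G\cong F(S)\Big/\Big\langle\!\Big\langle R_0\cup\bigcup_{\phi\in\Phi^*}\phi(R)\Big\rangle\!\Big\rangle,$$
where $F(S)$ is free on a finite set $S$, the sets $R_0,R\subseteq F(S)$ are finite, and $\Phi^*$ is the monoid generated by a finite set $\Phi$ of endomorphisms of $F(S)$. The main existence result is the following. (All terms are defined in Section~\ref{sec:prelim}.)

\begin{theorem}[\cite{Bar03}]\label{thm:bartholdi}
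A finitely generated, contracting, regular branch self-similar group has a finite L-presentation.
\end{theorem}

Finite L-presentations have since been found for many contracting groups that are not branch, notably among the iterated monodromy groups of post-critically finite quadratic polynomials, all of which have one \cite{BN08}. They have also become a standard input for machine computations with self-similar groups \cite{BEH08,BS10,Har12}. This leaves a standing question of the subject; see the surveys \cite{BGN03,Gri05} for background.

\begin{problem}\label{pb:main}
Does every finitely generated contracting self-similar group have a finite L-presentation?
\end{problem}

To our knowledge, no group generated by a finite automaton, contracting or not, had been shown to lack one.

\subsection{First result: contraction does not give an L-presentation}

The answer to Problem~\ref{pb:main} is negative. It remains so under the customary additional hypothesis that the group is \emph{self-replicating} (also called recurrent, or fractal), which includes transitivity on every level of the tree.

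\begin{theoremalpha}\label{thm:A}
There is a finitely generated, contracting, self-replicating group that has no finite L-presentation. It can be chosen solvable of derived length at most $3$. It can also be chosen to be a $2$-group.
\end{theoremalpha}

The method comes from the work of Bartholdi, Pernak and Rauzy \cite{BPR24}. They identify finitely L-presented groups with groups that have an EDT0L set of relators. They then show that, as seen from a suitable class of quotients, the iteration of the substitutions stabilizes at a moment that can be detected, so that these quotients are computable. For finite quotients this goes back to Hartung \cite{Har11}. Read in reverse, it is a way to prove that a group has no finite L-presentation. In \cite{BPR24} it is applied to a group of Rauzy \cite{Rau22}, and to a quotient of Hall's center-by-metabelian group in which two commutators are identified each time a Turing machine halts.

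The relations of those two groups are imposed by hand, one at a time. Our task is to have relations of this kind produced by a single contracting automaton.

\subsection{Finite quotients of contracting groups}

Say that a group with finite generating set $S$ has \emph{computable finite quotients} if one can decide, for a finite group $H$ and a map $S\to H$, whether the map extends to a homomorphism. Theorem~\ref{thm:A} follows from the next statement, applied to $\Z$ and to the Grigorchuk group.

\begin{theoremalpha}\label{thm:B}
Let $T$ be a finitely generated, contracting, self-replicating group over the alphabet $\{0,1\}$. There is a finitely generated, contracting, self-replicating group $G=K\rtimes T$ over a larger alphabet, with $K$ metabelian of exponent dividing $4$, that does not have computable finite quotients. The problem is already undecidable for finite $2$-groups $H$.
\end{theoremalpha}

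This rules out much more than L-presentations, and it shows that some invariants routinely computed for self-similar groups cannot be computed in general. We write $\St_G(n)$ for the pointwise stabilizer of the $n$-th level of the tree.

\begin{corollaryalpha}\label{cor:C}
The group $G$ constructed for Theorem~\ref{thm:B}, with a finite generating set $S$, has the following properties.
\begin{enumerate}
\item If $G=\langle S\mid R\rangle$, then it is undecidable whether $R$ is contained in a given regular language. In particular $R$ is not an indexed language.
\item No algorithm produces, from $n$, a finite presentation of $G/\gamma_n(G)$ on the generators $S$.
\item The function $n\mapsto\dim\Hom(\St_G(n),\Ftwo)$ is not computable.
\end{enumerate}
\end{corollaryalpha}

Undecidable problems about \emph{elements} of automaton groups are known: conjugacy, by \v{S}uni\'c and Ventura \cite{SV12}, and finiteness of the order, by Gillibert \cite{Gil18} and by Bartholdi and Mitrofanov \cite{BM20}, whose result covers contracting groups. These do not obstruct L-presentations, since both problems can be undecidable in a finitely presented group. Like \cite{BM20}, we simulate a counter machine. Representing its configurations in an abelian normal subgroup of a solvable group is an idea of Kharlampovich, see \cite{KMS17}.

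The specific difficulty here is that a self-similar group contains all sections of its elements. The sections of the generators that simulate the machine are further generators, with further relations, and these may destroy the finite quotients we need. Our remedy is to store a configuration as a monomial of degree $4$ in some of the digits of a vertex, the counters being the gaps between the four digits. All the unwanted sections then have degree at most $3$, and can be sent to the identity.

\subsection{Weakly branch groups}

A regular branch group has a subgroup of finite index that contains a copy of itself below each letter. If that subgroup is only required to be non-trivial, the group is \emph{regular weakly branch}. Examples such as the Basilica group suggest that Theorem~\ref{thm:bartholdi} might extend to this class. It does not.

\begin{theoremalpha}\label{thm:D}
There is a finitely generated, contracting, self-replicating, regular weakly branch group that does not have computable finite quotients, and so has no finite L-presentation.
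\end{theoremalpha}

\subsection{Open problems}

Our groups come from automata of exponential activity over a large alphabet, and they are not branch. Two special cases of Problem~\ref{pb:main} are therefore untouched.

\begin{problem}
Does the iterated monodromy group of every post-critically finite rational map have a finite L-presentation? Does every group generated by a bounded automaton?
\end{problem}

\begin{problem}
Can ``regular branch'' be replaced by ``branch'' in Theorem~\ref{thm:bartholdi}?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Self-similar groups}

Our reference is \cite{Nek05}. Let $X$ be a finite alphabet, and view $X^*$ as a rooted tree. Positions in a word are numbered from $0$. A word over a product of alphabets is a tuple of words of equal length, which we call its \textbf{tracks}.

Automorphisms of $X^*$ act on the left, on finite and on infinite words. The \textbf{section} of an automorphism $g$ at $v\in X^*$ is the automorphism $g|_v$ defined by $g(vv')=g(v)\,g|_v(v')$. We have $(gh)|_v=g|_{h(v)}\,h|_v$. For a letter $\xi$, let $\xi*g$ be the automorphism that maps $\xi v$ to $\xi g(v)$ and fixes the words that do not begin with $\xi$.

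\begin{definition}
A group $G$ of automorphisms of $X^*$ is \textbf{self-similar} if it contains all sections of its elements. A self-similar group is
\begin{enumerate}
\item \textbf{contracting} if there is a finite set $\Nuc\subseteq G$ such that, for each $g\in G$, we have $g|_v\in\Nuc$ for all sufficiently long $v$;
\item \textbf{self-replicating} if for all $\xi,\eta\in X$ and $g\in G$ there is $h\in G$ with $h(\xi)=\eta$ and $h|_\xi=g$;
\item \textbf{regular weakly branch} if it is transitive on each level $X^n$ and has a non-trivial normal subgroup $N$ with $\xi*N\le N$ for all $\xi\in X$. It is \textbf{regular branch} if moreover $N$ can be taken of finite index.
\end{enumerate}
\end{definition}

By induction on $n$, a self-replicating group is transitive on $X^n$. In a contracting group each element has finitely many sections. A finitely generated contracting group is thus generated by the states of a finite automaton, and has solvable word problem.

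\begin{example}\label{ex:base}
The adding machine $t$, defined by $t(0v)=1v$ and $t(1v)=0t(v)$, generates an infinite cyclic group that is contracting and self-replicating over $\{0,1\}$. The Grigorchuk group \cite{Gri80} is a finitely generated $2$-group that is contracting and self-replicating over $\{0,1\}$.
\end{example}

\begin{lemma}\label{lem:replicating}
A self-similar group $G$ is self-replicating as soon as
\begin{enumerate}
\item for all $\xi,\eta\in X$ there is $h\in G$ with $h(\xi)=\eta$ and $h|_\xi=1$;
\item the elements $h|_\xi$, for $h\in G$ and $\xi\in X$, generate $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Composing on both sides with elements given by the first condition, we see that the set $\{h|_\xi : h\in G,\ h(\xi)=\eta\}$ does not depend on $(\xi,\eta)$. For $\xi=\eta$ it is a subgroup. By the second condition it is all of $G$.
\end{proof}

\subsection{Finite quotients of L-presented groups}

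Having computable finite quotients does not depend on the finite generating set. Indeed, given two such sets $S$ and $S'$, fix words that express each in terms of the other. A map $S'\to H$ then gives a map $S\to H$. The former extends if and only if the latter extends and takes the prescribed values on the words for $S'$.

We recall the stabilization argument in the case we need.

\begin{proposition}[\cite{Har11}, \cite{BPR24}]\label{prop:obstruction}
A group with a finite L-presentation has computable finite quotients.
\end{proposition}

\begin{proof}
Let $\theta:F(S)\to H$ be a homomorphism to a finite group. Put $\Theta_0=\{\theta\}$ and $\Theta_{n+1}=\Theta_n\cup\{\theta'\circ\phi:\theta'\in\Theta_n,\ \phi\in\Phi\}$. These are computable subsets of the finite set $\Hom(F(S),H)$, so we find $n$ with $\Theta_{n+1}=\Theta_n$. Then $\Theta_n=\theta\circ\Phi^*$. Hence $\theta$ factors through the group if and only if it kills $R_0$ and each member of $\Theta_n$ kills $R$.
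\end{proof}

\subsection{Counter machines}

\begin{definition}
A \textbf{three-counter machine} consists of a finite set $Q$ of states and a finite set $I$ of instructions. An \textbf{instruction} is a tuple $i=(q,\alpha,q',\beta,J)$ with $q,q'\in Q$, $\alpha,\beta\in\{0,1\}^3$ and $J\subseteq\{1,2,3\}$. Its domain is
$$D_i=\{c\in\N^3 : c_a=0\text{ for all }a\in J\}.$$
The \textbf{configuration graph} has vertex set $Q\times\N^3$. For each $i\in I$ and $c\in D_i$ it has an edge $(i,c)$, with source $s(i,c)=(q,c+\alpha)$ and target $t(i,c)=(q',c+\beta)$. The machine is \textbf{deterministic} if every vertex is the source of at most one edge.
\end{definition}

The usual increments, decrements and zero tests are instructions of this form.

\begin{lemma}\label{lem:machine}
There is a deterministic three-counter machine for which it is undecidable whether a given edge lies on a directed cycle.
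\end{lemma}

\begin{proof}
By \cite[Chapter 14]{Min67}, there is a deterministic two-counter machine such that the set of $m$ for which it halts from the counter values $(0,m)$ is not recursive. Let $q_0$ be its initial state. We may assume that it halts only in a state $q_f$ with no outgoing instruction, and that it empties both counters first. Add a third counter that the old instructions ignore, a new state $q_*$, and the four instructions
\begin{align*}
&(q_f,001,q_f,100,\emptyset), &&(q_f,000,q_*,000,\{3\}),\\
&(q_*,100,q_*,011,\emptyset), &&(q_*,000,q_0,000,\{1\}).
\end{align*}
The machine is still deterministic. Its run from $(q_f,m,0,0)$ begins
$$(q_f,m,0,0)\to(q_*,m,0,0)\to\dots\to(q_*,0,m,m)\to(q_0,0,m,m).$$
If the two-counter machine does not halt from $(0,m)$, the state $q_f$ never occurs again. If it halts, the run reaches $(q_f,0,0,m)$ and then returns to $(q_f,m,0,0)$. So the first edge of the run lies on a directed cycle exactly in the second case.
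\end{proof}

\begin{lemma}\label{lem:cut}
Let $\varepsilon$ be an edge of the configuration graph of a deterministic machine that lies on no directed cycle. There is a set $C$ of vertices such that $\varepsilon$ is the only edge with exactly one end in $C$.
\end{lemma}

\begin{proof}
Let $C$ be the set of vertices from which a directed path, possibly empty, leads to the source of $\varepsilon$. It contains the source of $\varepsilon$ but not its target. If the target of another edge is in $C$, so is its source. The converse holds by determinism.
\end{proof}

\section{Extending a contracting group by finite-state functions}

We describe a way to add a track to the alphabet of a self-similar group. It will be used twice. It is close in spirit to the tree-wreathing of Brunner and Sidki \cite{BrS02}.

\subsection{The extension}

Let $\Gamma$ be a self-similar group over an alphabet $Y$, and let $W$ be a finite $\Ftwo$-vector space. For a function $f:Y^*\to W$ and $v\in Y^*$, the \textbf{residual} $f|_v$ is the function $v'\mapsto f(vv')$.

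We let $\Gamma$ act on $(Y\times W)^*$ through the first track. We let a function $f$ act by fixing the first track $v$ and replacing each letter $w_j$ of the second track by
$$w_j+f(v_0\dots v_{j-1}).$$
This is a faithful action of the additive group of functions $Y^*\to W$. The sections of $g\in\Gamma$ and of $f$ at a vertex with first track $v$ are $g|_v$ and $f|_v$. Directly from the definitions,
\begin{equation}\label{eq:conj}
g^{-1}fg=f\circ g,\qquad (f\circ g)|_v=f|_{g(v)}\circ g|_v .
\end{equation}

Fix a non-empty proper subset $Y_0\subset Y$. For $w\in W$, let $h_w$ be the function equal to $w$ on $Y_0^*$ and to $0$ elsewhere. Its residual at a letter $\xi$ is $h_w$ if $\xi\in Y_0$, and $0$ otherwise.

\begin{definition}
A finite set $\Fun$ of functions $Y^*\to W$ is \textbf{admissible} if it contains $h_w$ for all $w$ in some basis of $W$, and
$$\Fun=\{f|_\xi: f\in\Fun,\ \xi\in Y\}.$$
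We denote by $\Gamma[\Fun]$ the group of automorphisms of $(Y\times W)^*$ generated by $\Gamma$ and $\Fun$.
\end{definition}

By \eqref{eq:conj} we have $\Gamma[\Fun]=M\rtimes\Gamma$, where $M$ is the span of the functions $f\circ g$ with $f\in\Fun$ and $g\in\Gamma$.

\begin{lemma}\label{lem:extension}
If $\Gamma$ is finitely generated, contracting and self-replicating, and $\Fun$ is admissible, then $\Gamma[\Fun]$ is finitely generated, contracting and self-replicating.
\end{lemma}

\begin{proof}
The group is finitely generated. It is self-similar because it contains the sections of its generators.

Let $\Nuc\subseteq\Gamma$ be a finite set that witnesses contraction, and let $M_0$ be the span of $\{f\circ\nu: f\in\Fun,\ \nu\in\Nuc\}$. This is a finite group. By \eqref{eq:conj}, for $f\in\Fun$ and $g\in\Gamma$, the residuals of $f\circ g$ at all sufficiently long words lie in $M_0$. The same then holds for each element of $M$. So the finite set $M_0\Nuc$ witnesses that $\Gamma[\Fun]$ is contracting.

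We check the conditions of Lemma~\ref{lem:replicating}. Elements of $\Gamma$ take any letter $(\xi,w)$ to any letter $(\eta,w)$ with trivial section. For $\xi\notin Y_0$, the element $h_{w'}$ takes $(\xi,w)$ to $(\xi,w+w')$ with trivial section. This gives the first condition. The second holds because every element of $\Gamma\cup\Fun$ is the section at a letter of an element of $\Gamma\cup\Fun$.
\end{proof}

\subsection{A contracting lamplighter group}\label{subsec:lamp}

From now on $T$ is a group as in Theorem~\ref{thm:B}. Apply the construction to $\Gamma=T$, with $Y_0=\{0\}$, $W=\Ftwo^2$ and $\Fun=\{h_{(1,0)},h_{(0,1)},0\}$. We obtain a finitely generated, contracting, self-replicating group
$$P=L\rtimes T\quad\text{over the alphabet}\quad Y=\{0,1\}\times\Ftwo\times\Ftwo,$$
where $L$ is an elementary abelian $2$-group. We name the three tracks $x$, $y$ and $u$.

For an infinite binary word $\rho$, let $\delta^\rho_j(x)\in\Ftwo$ be $1$ if $x$ and $\rho$ have the same first $j$ digits, and $0$ otherwise. For $\tau\in T$, the function $h_w\circ\tau$ equals $w$ on the prefixes of $\tau^{-1}(0^\infty)$ and vanishes elsewhere. The elements of $P$ are therefore the maps
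\begin{equation}\label{eq:P}
g(\tau,B,E):\quad x\mapsto\tau(x),\qquad y_j\mapsto y_j+\sum_{\rho\in B}\delta_j^\rho(x),\qquad u_j\mapsto u_j+\sum_{\rho\in E}\delta_j^\rho(x),
\end{equation}
where $\tau\in T$, and $B$ and $E$ are finite subsets of the orbit $T\cdot0^\infty$. We put $e=g(1,\emptyset,\{0^\infty\})$, so that $\tau e=g(\tau,\emptyset,\{0^\infty\})$.

Let $P_n$ be the permutation group induced by $P$ on $Y^n$. It is a finite $2$-group, since $L$ is a normal $2$-subgroup and $T$ acts through a binary tree. It can be computed from $n$.

\section{A contracting group with non computable finite quotients}

In this section we prove Theorem~\ref{thm:B}, and deduce Theorem~\ref{thm:A} and Corollary~\ref{cor:C}. We fix a machine $(Q,I)$ given by Lemma~\ref{lem:machine}.

\subsection{Construction of the group}

Let $W$ now be the $\Ftwo$-vector space with basis $Q$, and let $Y_0\subset Y$ be the set of letters whose $x$-digit is $0$.

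The restriction to $Y^n$ of a function $f:Y^*\to W$ is given by a unique multilinear polynomial in the bits $x_j,y_j,u_j$, with coefficients in $W$. We say that $f$ has \textbf{$y$-degree at most $d$} if, for every $n$, this polynomial has total degree at most $d$ in the variables $y_j$. This property passes to residuals. By \eqref{eq:P}, it also passes from $f$ to $f\circ g$ for $g\in P$.

For $p\in\N$ and $c\in\N^3$, consider the binary word
$$\pi(p,c)=0^p\,1\,0^{c_1}\,1\,0^{c_2}\,1\,0^{c_3}\,1 .$$
None of these words is a prefix of another. We use the following notation.
\begin{itemize}
\item $\ell(p,c)$ is the length of $\pi(p,c)$.
\item $\chi_{p,c}(x)\in\Ftwo$ is $1$ exactly when the finite or infinite word $x$ begins with $\pi(p,c)$.
\item $y_{p,c}$ is the product of the four variables $y_j$ such that $\pi(p,c)$ has a $1$ in position $j$. This monomial determines $(p,c)$.
\end{itemize}
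To a vertex $\gamma=(q,c)$ of the configuration graph and to $p\in\N$ we attach the function
$$\mu_{p,\gamma}=\begin{cases} y_{p,c}\cdot u_{\ell(p,c)}\cdot q&\text{on words of length }\ell(p,c)+1,\\ 0&\text{on all other words.}\end{cases}$$
To an instruction $i\in I$ we attach the function
\begin{equation}\label{eq:fi}
f_i=\sum_{p\in\N}\ \sum_{c\in D_i}\chi_{p,c}(x)\,\big(\mu_{p,s(i,c)}+\mu_{p,t(i,c)}\big).
\end{equation}
Only finitely many terms are non-zero on words of a given length.

\begin{lemma}\label{lem:residuals}
The function $f_i$ has finitely many residuals. For a letter $\xi\in Y_0$ we have $f_i|_\xi=f_i$. For a letter $\xi\notin Y_0$, the residual $f_i|_\xi$ has $y$-degree at most $3$.
\end{lemma}

\begin{proof}
Let $i=(q,\alpha,q',\beta,J)$ and $|\alpha|=\alpha_1+\alpha_2+\alpha_3$. The terms of \eqref{eq:fi} that involve sources add up to $q$ times the indicator function of the set of words with the following properties:
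\begin{itemize}
\item the $x$-track is some $\pi(p,c)$ with $c\in D_i$, followed by exactly $|\alpha|+1$ digits;
\item the $y$-digit is $1$ at distance $0$, $\alpha_1$, $\alpha_1+\alpha_2$, $|\alpha|$ after the first, second, third, fourth $1$ of the $x$-track, respectively;
\item the last $u$-digit is $1$.
\end{itemize}
This is a regular language, so it has finitely many residuals. The terms that involve targets are treated in the same way.

If $x_0=0$, the terms with $p=0$ vanish, and deleting the first letter turns the term of index $(p+1,c)$ into the term of index $(p,c)$. If $x_0=1$, only the terms with $p=0$ remain. Each of them has $y_0$ as one of its four $y$-variables, and $y_0$ becomes a constant in the residual.
\end{proof}

Let $\Fun_0$ consist of the functions $h_q$ for $q\in Q$, the functions $f_i|_\xi$ for $i\in I$ and $\xi\notin Y_0$, and all their residuals. By Lemma~\ref{lem:residuals}, the set $\Fun_0$ is finite, its elements have $y$-degree at most $3$, and
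$$\Fun=\{f_i:i\in I\}\cup\Fun_0$$
is admissible. Our group is
$$G=P[\Fun]=M\rtimes P,\qquad M=\operatorname{span}\{f\circ g: f\in\Fun,\ g\in P\}.$$
By Lemma~\ref{lem:extension} it is finitely generated, contracting and self-replicating. We have $G=K\rtimes T$ with $K=M\rtimes L$. Since $M$ and $L$ are elementary abelian $2$-groups, $K$ is metabelian of exponent dividing $4$.

The next two lemmas rest on one computation. Consider a term $\chi_{p,c}\,\mu_{p,\gamma}$ of \eqref{eq:fi}. Write $\gamma=(q,c')$ and $\ell'=\ell(p,c')$, and note that $\ell'\ge\ell(p,c)$. Let $g=g(\tau,B,E)$. If $\delta^\rho_{\ell'}(x)=1$, then $\tau(x)$ and $\tau(\rho)$ have the same first $\ell'$ digits, so $\chi_{p,c}(\tau x)=\chi_{p,c}(\tau\rho)$. On words of length $\ell'+1$ we therefore have
\begin{equation}\label{eq:key}
(\chi_{p,c}\,\mu_{p,\gamma})\circ g=(y_{p,c'}+r)\Big(\chi_{p,c}(\tau x)\,u_{\ell'}+\sum_{\rho\in E}\chi_{p,c}(\tau\rho)\,\delta_{\ell'}^\rho(x)\Big)\,q,
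\end{equation}
where $r$ is a polynomial in $x$ and $y$ of $y$-degree at most $3$, and $r=0$ if $B=\emptyset$. On words of other lengths the left-hand side is zero.

\subsection{First Lemma: Cycles give relations}

As $T$ is transitive on each level, we can choose for each $c\in\N^3$ an element $\tau_c\in T$ such that $\tau_c(0^\infty)$ begins with $\pi(0,c)$. For an edge $(i,c)$, put
$$d_{i,c}=f_i\circ\tau_c+f_i\circ(\tau_c\,e)\in M.$$
In multiplicative notation, this is the commutator of $\tau_c^{-1}f_i\tau_c$ with $e$.

\begin{lemma}\label{lem:cycle}
The sum of the elements $d_{i,c}$ over the edges $(i,c)$ of a directed cycle is zero.
\end{lemma}

\begin{proof}
For a vertex $\gamma=(q,c')$, let $\nu_\gamma$ be the function equal to $y_{0,c'}\,\delta^{0^\infty}_{\ell(0,c')}(x)\,q$ on words of length $\ell(0,c')+1$, and to zero elsewhere. It depends only on $\gamma$.

Apply \eqref{eq:key} to each term of $f_i$, once with $g=\tau_c$ and once with $g=\tau_ce$, and add the results. The parts that contain $u_{\ell'}$ cancel. What remains of the terms of index $(p,\tilde c)$ is a multiple of $\chi_{p,\tilde c}(\tau_c0^\infty)$, which is $1$ for $(p,\tilde c)=(0,c)$ and $0$ otherwise. Hence
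$$d_{i,c}=\nu_{s(i,c)}+\nu_{t(i,c)},$$
and these sums cancel around a cycle.
\end{proof}

\subsection{Second Lemma: Cuts give linear forms}

Fix an edge $\varepsilon=(i_0,c_0)$, and put $n=\ell(0,c_0)+1$. Let $v_\varepsilon\in Y^n$ be the word whose $x$-track is $\pi(0,c_0)\,0$ and whose other two tracks are zero. For $g\in P$, define
$$\varphi_\varepsilon(g)=\text{the last $u$-digit of }g^{-1}(v_\varepsilon).$$
Thus $\varphi_\varepsilon$ factors through a function on $P_n$, which can be computed from $\varepsilon$. The $x$-track of $g(\tau,B,E)^{-1}(v_\varepsilon)$ is $\tau^{-1}(\pi(0,c_0)\,0)$, so \eqref{eq:P} gives
\begin{equation}\label{eq:phi}
\varphi_\varepsilon(g(\tau,B,E))=\sum_{\rho\in E}\chi_{0,c_0}(\tau\rho).
\end{equation}

\begin{lemma}\label{lem:form}
Suppose that $\varepsilon$ lies on no directed cycle. There is a linear form $\Lambda:M\to\Ftwo$ such that, for all $g\in P$,
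$$\Lambda(f_{i_0}\circ g)=\varphi_\varepsilon(g),\qquad\Lambda(f_i\circ g)=0\ \text{ for }i\ne i_0,\qquad\Lambda(f\circ g)=0\ \text{ for }f\in\Fun_0.$$
\end{lemma}

\begin{proof}
We first define a linear form $\kappa_\gamma$ on all functions $f:Y^*\to W$, for each vertex $\gamma=(q,c')$. Let $\ell'=\ell(0,c')$. For $x\in\{0,1\}^{\ell'}$, evaluate $f$ on the words of length $\ell'+1$ with $x$-track $x0$ and zero $u$-track, and take the coordinate along $q$. The result is a multilinear polynomial in $y_0,\dots,y_{\ell'}$. Take the coefficient of $y_{0,c'}$ in it, and let $\kappa_\gamma(f)$ be the sum of these coefficients over all $x\in\{0,1\}^{\ell'}$.

The form $\kappa_\gamma$ vanishes on functions of $y$-degree at most $3$. In particular
$$\kappa_\gamma(f\circ g)=0\qquad\text{for }f\in\Fun_0,\ g\in P.$$

Now let $g=g(\tau,B,E)$, and apply $\kappa_\gamma$ to a term $(\chi_{p,c}\,\mu_{p,\gamma'})\circ g$ of $f_i\circ g$. By \eqref{eq:key}, this term involves a single monomial of degree $4$ in $y$, and a single basis vector of $W$. So it contributes only if $p=0$ and $\gamma'=\gamma$. In that case it contributes $\sum_{\rho\in E}\chi_{0,c}(\tau\rho)$, because $\delta^\rho_{\ell'}(x)=1$ for exactly one $x\in\{0,1\}^{\ell'}$. Writing $[\,\cdot\,]\in\Ftwo$ for truth values, we get
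\begin{equation}\label{eq:kappa}
\kappa_\gamma(f_i\circ g)=\sum_{\rho\in E}\ \sum_{c\in D_i}\chi_{0,c}(\tau\rho)\,\big([s(i,c)=\gamma]+[t(i,c)=\gamma]\big).
\end{equation}
For each $\rho$, at most one $c$ has $\chi_{0,c}(\tau\rho)=1$. So \eqref{eq:kappa} is non-zero for at most $2|E|$ vertices $\gamma$. It follows that each element of $M$ is killed by all but finitely many of the forms $\kappa_\gamma$.

Let $C$ be the set of vertices given by Lemma~\ref{lem:cut}. By what we have just seen, $\Lambda=\sum_{\gamma\in C}\kappa_\gamma$ is a well-defined linear form on $M$. It vanishes on $f\circ g$ for $f\in\Fun_0$. When \eqref{eq:kappa} is summed over $\gamma\in C$, the last factor becomes $[s(i,c)\in C]+[t(i,c)\in C]$, which is $1$ if $(i,c)=\varepsilon$ and $0$ otherwise. We conclude by \eqref{eq:phi}.
\end{proof}

Neither $C$ nor $\Lambda$ needs to be computable. Only the function $\varphi_\varepsilon$ enters the definition of the finite groups below.

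\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Only the statement about finite quotients remains. Let $S$ be the generating tuple of $G$ made of generators of $P$, the elements $f_i$, and the elements of $\Fun_0$.

Given an edge $\varepsilon=(i_0,c_0)$, let $n=\ell(0,c_0)+1$ as above, and form the wreath product
$$H_\varepsilon=\Ftwo^{P_n}\rtimes P_n,\qquad\text{where }(g^{-1}\psi g)(h)=\psi(gh)\text{ for }\psi:P_n\to\Ftwo\text{ and }g,h\in P_n.$$
This is a finite $2$-group. Let $\theta_\varepsilon:S\to H_\varepsilon$ send the generators of $P$ to their images in $P_n$, the generator $f_{i_0}$ to $\varphi_\varepsilon\in\Ftwo^{P_n}$, and the other generators to the identity. The pair $(H_\varepsilon,\theta_\varepsilon)$ can be computed from $\varepsilon$. By Lemma~\ref{lem:machine}, it suffices to show that
$$\theta_\varepsilon\text{ extends to a homomorphism on }G\iff\varepsilon\text{ lies on no directed cycle.}$$

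Suppose that $\varepsilon$ lies on no directed cycle, and let $\Lambda$ be given by Lemma~\ref{lem:form}. For $f\in M$, define $\hat f:P\to\Ftwo$ by $\hat f(h)=\Lambda(f\circ h)$. The map $f\mapsto\hat f$ is linear, and $\widehat{f\circ g}(h)=\hat f(gh)$. It sends $f_{i_0}$ to $\varphi_\varepsilon$ and the other elements of $\Fun$ to zero. Hence every $\hat f$ factors through $P_n$. Together with the projection $P\to P_n$, the map $f\mapsto\hat f$ defines a homomorphism $M\rtimes P\to H_\varepsilon$ that extends $\theta_\varepsilon$.

Conversely, suppose that a homomorphism $\theta$ extends $\theta_\varepsilon$. It maps $M$ into $\Ftwo^{P_n}$. For $i\neq i_0$ we have $\theta(d_{i,c})=0$. By \eqref{eq:phi}, the value of $\theta(d_{i_0,c})$ at the identity of $P_n$ is
$$\varphi_\varepsilon(\tau_c)+\varphi_\varepsilon(\tau_ce)=\chi_{0,c_0}(\tau_c0^\infty)=[c=c_0].$$
So the additive map $f\mapsto\theta(f)(1)$ takes the value $1$ on $d_{i_0,c_0}$ and the value $0$ on $d_{i,c}$ for every other edge $(i,c)$. If $\varepsilon$ lay on a directed cycle, it would occur exactly once on a shortest one, and this would contradict Lemma~\ref{lem:cycle}.
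\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:obstruction}, the groups $G=K\rtimes T$ of Theorem~\ref{thm:B} have no finite L-presentation. Take for $T$ the groups of Example~\ref{ex:base}. If $T=\Z$, then $G$ is solvable of derived length at most $3$. If $T$ is the Grigorchuk group, then $G$ is a $2$-group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
1. Given a map from $S$ to a finite group, the words over $S\cup S^{-1}$ that evaluate to the identity form a regular language, for which an automaton can be computed. The map extends to $G$ exactly when $R$ is contained in this language. For an indexed language, inclusion in a regular language is decidable \cite{Aho68}.

2. The group $H_\varepsilon$ is nilpotent, and its class $k$ can be computed. A finite presentation of $G/\gamma_{k+1}(G)$ on the generators $S$ would let us decide whether $\theta_\varepsilon$ extends.

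3. Take $S$ as in the proof of Theorem~\ref{thm:B}, and view $\theta_\varepsilon$ as a homomorphism on $F(S)$. Let $R$ be the kernel of $F(S)\to G$, which is recursively enumerable. Let $U_n\supseteq R$ be the preimage of $\St_G(n)$, and let $V_n$ be the largest elementary abelian $2$-quotient of $U_n$. A Schreier basis of $U_n$, and so the finite vector space $V_n$, can be computed from $n$. The image of $R$ in $V_n$ has codimension $\dim\Hom(\St_G(n),\Ftwo)$. If this number were computable, we could enumerate $R$ until we had found finitely many elements that span its image. For $n=\ell(0,c_0)+1$ we have $\theta_\varepsilon(U_n)\subseteq\Ftwo^{P_n}$, so the restriction of $\theta_\varepsilon$ to $U_n$ factors through $V_n$. Testing those finitely many elements would then decide whether $\theta_\varepsilon$ kills $R$.
\end{proof}

\section{A regular weakly branch example}

Theorem~\ref{thm:D} follows from Theorem~\ref{thm:B} and a general construction. The commutator argument in it is that of P.~M.~Neumann \cite{Neu86}.

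\begin{proposition}\label{prop:branch}
Every finitely generated, contracting, self-replicating group $G$ is a retract of a finitely generated, contracting, self-replicating, regular weakly branch group.
\end{proposition}

\begin{proof}
Let $X$ be the alphabet of $G$, and fix a letter $o\in X$. Let $Z=\{1,\dots,5\}$, and let $A$ be the alternating group of $Z$. We let $G$ act on $(X\times Z)^*$ through the first track, and we introduce two kinds of automorphisms that fix this track.
\begin{itemize}
\item A family $(a_\xi)\in A^X$ acts by replacing the first letter $(\xi,z)$ of a word by $(\xi,a_\xi(z))$. These automorphisms form a finite group $\mathcal R$, normalized by $G$. For $a\in A$, let $r_a\in\mathcal R$ be given by $a_o=a$ and $a_\xi=1$ for $\xi\neq o$.
\item A function $\Psi:X^*\to A$ acts by an automorphism $s_\Psi$. If the $Z$-track of a word begins with $1^m\,2\,z$ for some $m\ge0$, then $s_\Psi$ applies $\Psi(v)$ to the digit $z$, where $v$ is the prefix of length $m+2$ of the $X$-track. It changes nothing else. For $a\in A$, let $\Psi_a$ be equal to $a$ on $o^*$ and to $1$ elsewhere, and put $s_a=s_{\Psi_a}$.
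\end{itemize}
The map $\Psi\mapsto s_\Psi$ is a homomorphism for the pointwise product, and $g^{-1}s_\Psi g=s_{\Psi\circ g}$ for $g\in G$. Moreover
\begin{equation}\label{eq:sa}
s_a=\big((o,1)*s_a\big)\cdot\big((o,2)*r_a\big).
\end{equation}
Let $\widehat G$ be generated by $G$ and all $r_a$ and $s_a$. It is finitely generated and self-similar. We have $\widehat G=N\rtimes G$, where $N$ is generated by the $G$-conjugates of the $r_a$ and $s_a$, and is the kernel of the action on the $X$-track. In particular $G$ is a retract of $\widehat G$.

\emph{The group $\widehat G$ is self-replicating.} Using $G$ on the first coordinate and the $r_a$ on the second, we can take any letter to any other with trivial section. By \eqref{eq:sa}, and since $G$ is self-replicating, each generator is a section at a letter. So Lemma~\ref{lem:replicating} applies.

\emph{The group $\widehat G$ is regular weakly branch.} For a letter $\omega$, consider the subgroup $D=\{g\in\widehat G:\omega*g\in\widehat G\}$. If $h(\omega)=\omega'$, then
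$$h(\omega*g)h^{-1}=\omega'*\big(h|_\omega\,g\,(h|_\omega)^{-1}\big).$$
As $\widehat G$ is self-replicating, $D$ is therefore normal and independent of $\omega$. Let $c\in A$ be the cycle $(2\,3\,4)$. By \eqref{eq:sa}, the element $r_cs_br_c^{-1}$ is the product of $(o,1)*s_b$ and $(o,3)*r_b$. Hence
$$[s_a,\,r_cs_br_c^{-1}]=(o,1)*s_{[a,b]}\qquad\text{for all }a,b\in A.$$
Since $A$ is perfect, $D$ contains every $s_a$. By \eqref{eq:sa} it then contains every $r_a$, and so $N\le D$. The elements of $\omega*N$ fix the $X$-track, so $\omega*N\le N$.

\emph{The group $\widehat G$ is contracting.} Let $\Nuc$ witness that $G$ is contracting. The functions $\Psi_a\circ\nu$, for $a\in A$ and $\nu\in\Nuc$, generate a finite group, as does any finite subset of a direct power of $A$. Let $\mathcal F$ be its image under $\Psi\mapsto s_\Psi$.

At a vertex of length $n\ge1$ with $X$-track $v$, the elements of $\mathcal R$ have trivial section. The section of $s_\Psi$ is $s_{\Psi|_v}$ if the $Z$-track is $1^n$, lies in $\mathcal R$ if the $Z$-track is $1^{n-1}2$, and is trivial otherwise. For $\Psi=\Psi_a\circ g$ with $g\in G$ we have $\Psi|_v=\Psi_a|_{g(v)}\circ g|_v$, so $s_{\Psi|_v}\in\mathcal F$ once $n$ is large.

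Now write an element of $N$ as $w=w_k\cdots w_1$, where each $w_j$ lies in $\mathcal R$ or has the form $s_{\Psi_a\circ g}$. Its section at a vertex $\omega_0$ of length $n$ is the product of the sections $w_j|_{\omega_{j-1}}$, where $\omega_j=w_j(\omega_{j-1})$. Define the height of a vertex as the length of its $Z$-track once the trailing $1$'s are deleted. Each $w_j^{\pm1}$ can alter only the first $Z$-digit, or a digit that directly follows a $2$. So the heights of $\omega_{j-1}$ and $\omega_j$ differ by at most one. The $Z$-tracks $1^n$ and $1^{n-1}2$ have heights $0$ and $n$, so for $n>k$ they cannot both occur among the $\omega_j$. Thus $w|_{\omega_0}\in\mathcal F\cup\mathcal R$ for all large $n$. The finite set $\Nuc\,(\mathcal F\cup\mathcal R)$ therefore witnesses that $\widehat G=GN$ is contracting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Apply Proposition~\ref{prop:branch} to a group $G=\langle S\rangle$ given by Theorem~\ref{thm:B}. Complete a map $S\to H$ by sending all $r_a$ and $s_a$ to the identity. Since $\widehat G=N\rtimes G$, the completed map extends to $\widehat G$ if and only if the original one extends to $G$. So $\widehat G$ does not have computable finite quotients, and by Proposition~\ref{prop:obstruction} it has no finite L-presentation.
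\end{proof}

\end{document}
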